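\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\gep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp stability of particle trajectories]{Sharp stability of particle trajectories of scalar conservation laws, with applications to traffic flow and Bayesian inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the path of a particle carried by the entropy solution of a scalar conservation law depends on the initial field and on the flux. For traffic flow, Dashti and Duong proved $1/2$-H\"older continuity when the flux is strictly concave and the density has bounded variation and a positive lower bound. We show that in their setting the dependence is Lipschitz. Our main result removes all three hypotheses. For any non-increasing Lipschitz velocity $w$, the path of a vehicle with a given initial position is H\"older continuous with exponent $q/(q+1)$ in the $L^q$ norm of the initial density, for $1\le q\le\infty$, and Lipschitz continuous in the uniform norm of $w$. The exponents and the constants are optimal. The same exponents hold for later starting times if $w'(0)<0$. For an arbitrary Lipschitz flux $f(v)=vw(v)$ with $w$ continuous, and solutions of either sign, we find the modulus of continuity in $L^1$ up to a universal factor and a linear term. As an application we improve the convergence rates of approximate posteriors in the associated Bayesian inverse problems.
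\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Scalar conservation laws and particle trajectories}
Let $v$ be the entropy solution of
\begin{equation}\label{scl}
\partial_t v+\partial_x f(v)=0\quad\text{in }\R\times(0,\infty),\qquad v(\cdot,0)=v_0,
\end{equation}
and let a particle move with velocity $w(v)$, so that its position satisfies
\begin{equation}\label{ode}
\dot z(t)=w(v(z(t),t)),\qquad z(t_0)=x_0 .
\end{equation}
Because of shocks, \eqref{ode} is read in the sense of Filippov \cite{Fil88}. The principal case is $f(v)=vw(v)$, where the particles are the carriers of the conserved quantity. It includes the traffic model of Lighthill, Whitham and Richards \cite{LW55,Ric56},
\begin{equation}\label{lwr}
\partial_t\rho+\partial_x(\rho w(\rho))=0,\qquad \rho(\cdot,0)=\rho_0,\qquad 0\le\rho_0\le1,
\end{equation}
in which $z$ is the path of one vehicle. We ask how much $z$ can change when the data are perturbed. Perturbed objects carry a bar.

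Dashti and Duong \cite[Theorems 3.3 and 3.5]{DD23} proved for \eqref{lwr} that
\[
\|z-\bar z\|_{L^\infty([t_0,T])}\le C\sqrt{\gep}
\]
if $\rho_0$ is perturbed by $\gep$ in $L^1\cap L^\infty$, or if $w$ is perturbed by $\gep$ in the Lipschitz norm. They assume that $t_0>0$, that $w$ is Lipschitz and strictly decreasing, that $f$ is strictly concave, and that the densities have bounded variation and a lower bound $m>0$. Their constant grows with the total variation and with $1/m$.

We first observe that a lower bound on the density already gives a Lipschitz estimate in $L^1$, with the optimal constant $1/m$ (Theorem \ref{thm:positive}). The real question is therefore what holds uniformly up to vacuum. Our main result answers it. If $w$ is non-increasing with Lipschitz constant $L$, and $t_0=0$, then for all measurable densities and all $1\le q\le\infty$,
\begin{equation}\label{eq:intro1}
|z(t)-\bar z(t)|\le\big(c_qLt\,\|\rho_0-\bar\rho_0\|_{L^q}\big)^{\frac q{q+1}}+t\,\|w-\bar w\|_{L^\infty}
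\end{equation}
(Theorems \ref{thm:main} and \ref{thm:flux}). The constants $c_q$ are explicit, with $c_1=4$ and $c_\infty=2$, and no exponent or constant in \eqref{eq:intro1} can be improved. In particular, the dependence is Lipschitz in the norms used in \cite{DD23}, with a constant that involves only $L$ and $t$. If $w'(0)<0$, then \eqref{eq:intro1} holds for every $t_0\ge0$ up to a factor depending only on $w$ (Theorem \ref{thm:later}).

We also treat an arbitrary Lipschitz flux $f(v)=vw(v)$ with $w$ merely continuous, and solutions which may change sign. For every starting time we prove
\begin{equation}\label{eq:intro2}
|z(t)-\bar z(t)|\le\inf_{p>0}\Big\{\frac{\gep}{p}+(t-t_0)\osc_{[-p,p]}w\Big\},\qquad
\gep=\sup_{a<b}\Big|\int_a^b(v_0-\bar v_0)\,\ud x\Big|
\end{equation}
(Theorem \ref{thm:general}), where $\osc$ denotes the maximum minus the minimum. For $t_0=0$ we prove a matching lower bound for each individual $w$ (Theorem \ref{thm:optimal}). Thus the rate of stability in $L^1$ is decided by the behaviour of $w$ at vacuum alone.

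\subsection{Bayesian inverse problems}
The motivation in \cite{DD23} is the recovery of $\rho_0$ or $w$ from noisy positions of one vehicle, in the Bayesian framework of \cite{Stu10}. It is shown there that approximating the unknown with error $\psi$ changes the posterior by $O(\sqrt\psi)$ in the Hellinger distance. Our estimates give $O(\psi)$ under weaker conditions on the prior. They also give rates for priors which allow empty stretches of road (Theorem \ref{thm:bayes}).

\subsection{Our contributions}
We now place these results in the literature.
\begin{itemize}
\item The first contribution is the sharp scale of estimates \eqref{eq:intro1}. Its starting point is classical: vehicle paths are level curves of the cumulative count, which solves a Hamilton--Jacobi equation (see \cite{New93,HYF12}). The closest recent work that we know is by Bressan, Harmon and Marconi \cite{BHM26}. Under a uniform convexity assumption, they use the Lax formula to show that the arrival times of drivers depend Lipschitz continuously on the departure rate. Their estimate is in $L^1$ over all departure times, and it rests on a bound for single drivers which degenerates at low density. For convex fluxes there are also stability estimates in the Wasserstein distance $W_\infty$, with respect to the data \cite{CDL06} and to the flux \cite{Sol18}. Our estimates concern each single vehicle and use no convexity.

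\item The second contribution is the general modulus \eqref{eq:intro2} and its optimality. Well-posedness of \eqref{ode} was studied in \cite{BS98,CM03,Leg11}. For $f\in C^1$ without convexity, $v_0\in BV_\loc\cap L^\infty$ and $w(v)=(f(v)-f(k))/(v-k)$, it is due to Fjordholm, M{\ae}hlen and {\O}rke \cite{FMO23}. They also prove, for $f\in C^2$, that the flow of a fixed solution is $1/2$-H\"older continuous in the starting point. Theorem \ref{thm:general}, applied to $v-k$, recovers that regularity and compares the flows of \emph{different} solutions. As a complement, Theorem \ref{thm:free} treats uniformly convex fluxes and monotone Lipschitz velocities unrelated to the flux. It gives the optimal exponents in a setting where \cite[Theorem 2.11]{DD23} gives continuity without a rate.
\end{itemize}

\subsection{Organisation of the paper}
Section \ref{sec:general} contains the results for general conservation laws, including the definition of trajectories for bounded measurable data. Section \ref{sec:traffic} is devoted to traffic flow, and Section \ref{sec:bayes} to the inverse problems.

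\section{Particle trajectories of general conservation laws}\label{sec:general}

\subsection{Basic notions and properties}
Let $I$ be a compact interval of positive length, and let $f:\R\to\R$ have Lipschitz constant $\Lambda$. For $v_0\in L^\infty(\R;I)$, problem \eqref{scl} has a unique entropy solution $v\in C([0,\infty);L^1_\loc)$. It takes values in $I$ and depends on $f$ only through $f|_I$. The solution operator preserves order and preserves $BV_\loc$; see \cite{Kru70,HR15}.

A \emph{potential} of $v$ is a Lipschitz function $V$ on $\R\times[0,\infty)$ with $\partial_xV=v$ and $\partial_tV=-f(v)$. It is unique up to a constant. Recall that $B$ is a viscosity supersolution of
\begin{equation}\label{hj}
\partial_tV+f(\partial_xV)=0
\end{equation}
if $\tau+f(r)\ge0$ for each $(r,\tau)$ in the subdifferential of $B$ at any point with $t>0$. Subsolutions are defined symmetrically. Both classes are closed under locally uniform limits, and the maximum of two subsolutions is a subsolution. We use two further known facts.

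\begin{theorem}[\cite{KR02,CL83}]\label{thm:known}
Every potential of an entropy solution is a viscosity solution of \eqref{hj}. If $A$ is a Lipschitz subsolution and $B$ is a Lipschitz supersolution of \eqref{hj}, then
\begin{equation}\label{eq:comp}
(A-B)(x,t)\le\max_{|y-x|\le\Lambda(t-s)}(A-B)(y,s),\qquad 0\le s\le t .
\end{equation}
\end{theorem}

The first statement passes from data of bounded variation to bounded data by approximation. We record two consequences of the second.

Let $\bar v$ be an $I$-valued entropy solution for a flux $\bar f$, and put $\Phi=V-\bar V$ and $\eta=\|f-\bar f\|_{L^\infty(I)}$. Then $\bar V+\eta t$ is a supersolution and $\bar V-\eta t$ is a subsolution of \eqref{hj}. Hence
\begin{equation}\label{eq:Phi}
\min_{|y-x|\le\Lambda t}\Phi(y,0)-\eta t\le\Phi(x,t)\le\max_{|y-x|\le\Lambda t}\Phi(y,0)+\eta t .
\end{equation}
The oscillation of $\Phi(\cdot,0)$ on an interval $K$ is $\|v_0-\bar v_0\|_{*,K}$, where
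\[
\|g\|_{*,K}:=\sup_{a,b\in K}\Big|\int_a^bg\,\ud x\Big|\le\|g\|_{L^1(K)} .
\]

Next, compare $V$ with the solution $rx-f(r)t$. For all $x,r\in\R$ and $0<h\le t$ we obtain points $x',x''\in[x-\Lambda h,x+\Lambda h]$ such that
\begin{equation}\label{eq:back}
V(x'',t-h)-rx''\le V(x,t)-rx+hf(r)\le V(x',t-h)-rx' .
\end{equation}

\subsection{Particle trajectories}
Except in Section \ref{sec:free}, the flux and the velocity are related as follows.

\begin{assumption}\label{as:w}
The function $w$ is continuous on $I$, and $f(v)=vw(v)$ is Lipschitz continuous on $I$.
\end{assumption}

We always extend $w$ continuously to $\R$ by constants, and set $f(v)=vw(v)$ on $\R$. Then $f$ has a Lipschitz constant $\Lambda$ on $\R$, and $|w|\le\Lambda$.

\begin{definition}\label{d:fil}
We say that $v$ \emph{has traces} if, for almost every $t$, the essential one-sided limits $v(x\pm,t)$ exist at every $x$. In this case a \emph{Filippov solution} of \eqref{ode} is a Lipschitz function $z$ on $[t_0,\infty)$, with $z(t_0)=x_0$, such that $\dot z(t)$ lies between $w(v(z(t)-,t))$ and $w(v(z(t)+,t))$ for almost every $t$.
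\end{definition}

Filippov solutions exist \cite{Fil88}, and $v$ has traces whenever $v_0\in BV_\loc$. Two symmetries preserve entropy solutions and Filippov solutions: the \emph{reflection} $(v,w,z)\mapsto(v(-x,t),-w,-z)$ and the \emph{change of sign} $(v,w,z)\mapsto(-v,w(-\,\cdot),z)$.

Part (ii) of the next lemma is a form of Oleinik's chord condition. For the link between entropy conditions and particle paths, see \cite{FMO23}.

\begin{lemma}\label{l:trace}
Let $v$ have traces, let $z$ be a Lipschitz curve, and write $v^\pm=v(z(t)\pm,t)$.
\begin{itemize}
\item[(i)] For almost every $t$ and both signs, $\frac{\ud}{\ud t}V(z(t),t)=v^\pm(\dot z-w(v^\pm))$.
\item[(ii)] If $z$ is a Filippov solution, then $w(v^+)\le\dot z\le w(v^-)$ for almost every $t$.
\item[(iii)] If $z$ is a Filippov solution and $v\ge0$, then $V(z(t),t)$ is constant.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For almost every $(y,t)$, the time derivative of $V(z(t)+y,t)$ is $v\dot z-f(v)$, with $v$ evaluated at $(z(t)+y,t)$. Integrate over a time interval, average over $0<\pm y<h$, and let $h\to0$ by dominated convergence.

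(ii) Fix a time at which the traces exist and both (i) and the inclusion hold. Let $Q=\frac{\ud}{\ud t}V(z(t),t)$. By reflection it suffices to exclude $\dot z<w(v^+)$. In that case $w(v^-)\le\dot z$, so $v^-\ne v^+$, and after a change of sign we may assume $v^+<v^-$. For $r\in[v^+,v^-]$ we have
\[
V(y,t)-ry\le V(z(t),t)-rz(t)+o(|y-z(t)|).
\]
Apply the right-hand inequality of \eqref{eq:back} at $(z(t+h),t+h)$ and let $h\to0$. This gives
\begin{equation}\label{eq:chord}
Q\le r(\dot z-w(r)),\qquad v^+\le r\le v^- .
\end{equation}
If $v^+>0$, the two formulas in (i) give $Q<0$ and $Q\ge0$. If $v^+=0$, then $Q=0$, whereas \eqref{eq:chord} with small $r>0$ gives $Q<0$. If $v^+<0$, then $Q>0$; but $Q\le0$ by (i) when $v^-<0$, and by \eqref{eq:chord} with $r=0$ when $v^-\ge0$. Each case is a contradiction.

(iii) By (ii), one of the expressions in (i) is non-negative and the other is non-positive.
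\end{proof}

The modulus which governs stability is
\begin{equation}\label{eq:omega}
\omega(\gep,t):=\inf_{p>0}\Big\{\frac\gep p+t\osc_{[-p,p]}w\Big\}.
\end{equation}
It is concave and non-decreasing in $\gep$. It tends to $\omega(0,t)=0$ as $\gep\to0$, because $w$ is continuous. In particular it is continuous in $\gep$.

\begin{theorem}\label{thm:general}
Let $w,\bar w$ satisfy Assumption \ref{as:w}, and let $v,\bar v$ be corresponding $I$-valued entropy solutions which have traces. Let $z,\bar z$ be Filippov solutions with $z(t_0)=x_0$ and $\bar z(t_0)=\bar x_0$, where $0\le t_0\le T$. Take $\Lambda$ so large that also $|\bar w|\le\Lambda$, and let $K$ be the closed $2\Lambda T$-neighbourhood of the segment between $x_0$ and $\bar x_0$. Put $\delta=\|w-\bar w\|_{L^\infty}$, $M=\operatorname{diam}(I\cup\{0\})$ and
\[
E=\|v_0-\bar v_0\|_{*,K}+M\big(|x_0-\bar x_0|+2T\delta\big).
\]
Then
\begin{equation}\label{eq:general}
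\|z-\bar z\|_{L^\infty([t_0,T])}\le\omega(E,T-t_0)+|x_0-\bar x_0|+(T-t_0)\delta .
\end{equation}
\end{theorem}

The proof has two ideas. The first is that only a net mass of size $E$ can lie between the two particles. The second is that a gap longer than $E/p$ then has mean density below $p$, and so can widen only at the rate at which $w$ varies on $[-p,p]$. We make both precise by following extremal points of the potentials backwards in time.

\begin{proof}
Fix $p>0$ and set
\[
a=\min_{[-p,p]}w,\qquad b=\max_{[-p,p]}\bar w,\qquad \sigma=\osc_{[-p,p]}w+\delta .
\]
Then $b-a\le\sigma$, and this remains true if $w$ and $\bar w$ are exchanged in the definitions of $a$ and $b$. The argument below is otherwise symmetric in the two solutions. It is therefore enough to consider a time $t_1\in(t_0,T]$ with $z(t_1)<\bar z(t_1)$.

Let $s\ge t_0$ be minimal such that $z<\bar z$ on $(s,t_1]$. Then $0\le\bar z(s)-z(s)\le|x_0-\bar x_0|$. For $t\in[s,t_1]$ put
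\[
\Delta_t=\{(x,y):z(t)\le x\le y\le\bar z(t)\}.
\]
The maxima and minima over $\Delta_t$ considered below are Lipschitz functions of $t$. We call $t\in(s,t_1)$ \emph{good} if they are differentiable at $t$ and Lemma \ref{l:trace}(i),(ii) hold at $t$ for both particles. Almost every time is good. We shall use the following elementary fact: if $\Theta$ is Lipschitz, $\Theta(s)\le c$, and $\Theta'\le k$ almost everywhere on $\{\Theta>c\}$ with $k\ge0$, then $\Theta(t)\le c+k(t-s)$.
\smallskip

\noindent{\sc Step 1} (The mass between the particles). We show that for $s\le t\le t_1$,
\begin{equation}\label{eq:mass}
\osc_{[z(t),x]}V(\cdot,t)+\osc_{[x,\bar z(t)]}\bar V(\cdot,t)\le E,\qquad z(t)\le x\le\bar z(t).
\end{equation}
For $(x,y)\in\Delta_t$ write
\[
H(x,y,t):=V(x,t)-\bar V(y,t)=\Phi(x,t)-\int_x^y\bar v(\xi,t)\,\ud\xi .
\]
We have $[x-\Lambda t,x+\Lambda t]\subset K$ and $\|f-\bar f\|_{L^\infty(I)}\le M\delta$. By \eqref{eq:Phi}, $\Phi(x,t)$ lies in a fixed interval of length $\|v_0-\bar v_0\|_{*,K}+2TM\delta$. If $x=y$ or $t=s$, the integral lies in $|x_0-\bar x_0|$ times the convex hull of $I\cup\{0\}$. So there is an interval $[\alpha,\beta]$ of length $E$ which contains $H(x,y,t)$ in these two cases. We claim that it always contains $H$; this implies \eqref{eq:mass}.

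At a good time the following holds.
\begin{quote}
$(*)$ If $y>z(t)$ and $x$ maximises $\pm V(\cdot,t)$ on $[z(t),y]$, then for small $h>0$ there is $x'\ge z(t-h)$ with $x'=x+O(h)$ and $\pm V(x',t-h)\ge\pm V(x,t)-o(h)$.
\end{quote}
If $x>z(t)$, this is \eqref{eq:back} with $r=0$. If $x=z(t)$, then $\pm v^+\le0$. Lemma \ref{l:trace} gives $\pm\frac{\ud}{\ud t}V(z(t),t)\le0$, and we take $x'=z(t-h)$. By reflection, the analogue of $(*)$ holds for $\bar V$ to the left of $\bar z$.

Let $\Theta(t)=\max_{\Delta_t}H$, so that $\Theta(s)\le\beta$. If $t$ is good and $\Theta(t)>\beta$, then a maximiser $(x,y)$ has $x<y$. Statement $(*)$ and its analogue give $(x',y')\in\Delta_{t-h}$ with $H(x',y',t-h)\ge\Theta(t)-o(h)$. Thus $\Theta'(t)\le0$, and consequently $\Theta\le\beta$ on $[s,t_1]$. The same argument for $-H$ gives $H\ge\alpha$.
\smallskip

\noindent{\sc Step 2} (The growth of the gap). Define
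\[
F(x,t)=\osc_{[z(t),x]}V(\cdot,t)-px,\qquad \bar F(y,t)=\osc_{[y,\bar z(t)]}\bar V(\cdot,t)+py,
\]
and $\Psi(t)=\max_{\Delta_t}\big(F(x,t)+\bar F(y,t)\big)$. Then
\begin{equation}\label{eq:Psi}
p(\bar z(t)-z(t))\le\Psi(t),\qquad \Psi(s)\le E+p|x_0-\bar x_0| .
\end{equation}
Let $t$ be good with $\Psi(t)>E$, and let $(x,y)$ be a maximiser. By \eqref{eq:mass} we have $x<y$, and $x$ maximises $F(\cdot,t)$ on $[z(t),y]$. We claim that there is $x'\ge z(t-h)$ with $x'=x+O(h)$ and
\begin{equation}\label{eq:F}
F(x',t-h)\ge F(x,t)+pah-o(h).
\end{equation}

i) Suppose $x=z(t)$. Maximality gives $|V(\xi,t)-V(x,t)|\le p(\xi-x)$ on $[x,y]$, so $|v^+|\le p$. By Lemma \ref{l:trace}, $\dot z(t)\ge w(v^+)\ge a$. Hence \eqref{eq:F} holds with $x'=z(t-h)$.

ii) Suppose $x>z(t)$. Since $F(x,t)\ge F(z(t),t)$, the oscillation of $V(\cdot,t)$ on $[z(t),x]$ is positive. It is attained at two points. The right one must be $x$, as otherwise $F$ would be larger there. So for some sign and some $\xi\in[z(t),x)$,
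\[
F(x,t)=\pm\big(V(x,t)-V(\xi,t)\big)-px,
\]
and $\xi$ maximises $\mp V(\cdot,t)$ on $[z(t),x]$. By $(*)$ there is $\xi'=\xi+O(h)$ with $\xi'\ge z(t-h)$ and $\mp V(\xi',t-h)\ge\mp V(\xi,t)-o(h)$. By \eqref{eq:back} with $r=\pm p$ there is $x'=x+O(h)$ with
\[
\pm V(x',t-h)-px'\ge\pm V(x,t)-px+hp\,w(\pm p).
\]
For small $h$ we have $\xi'<x'$. Adding the last two inequalities gives \eqref{eq:F}.

By reflection there is $y'\le\bar z(t-h)$ with $y'=y+O(h)$ and
\[
\bar F(y',t-h)\ge\bar F(y,t)-pbh-o(h).
\]
For small $h$ we have $(x',y')\in\Delta_{t-h}$. Therefore $\Psi'(t)\le p(b-a)\le p\sigma$. With \eqref{eq:Psi} this yields
\[
\bar z(t_1)-z(t_1)\le E/p+|x_0-\bar x_0|+(T-t_0)\sigma .
\]
Taking the infimum over $p$ completes the proof.
\end{proof}

In particular Filippov solutions are unique, in agreement with \cite{FMO23}. The theorem also lets us dispense with traces.

\begin{definition}\label{d:traj}
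Let $v_0\in L^\infty(\R;I)$. The \emph{trajectory} from $(x_0,t_0)$ is the locally uniform limit of the Filippov solutions for any sequence of $I$-valued $BV_\loc$ data converging to $v_0$ in $L^1_\loc$.
\end{definition}

By \eqref{eq:general}, the limit exists, does not depend on the sequence, and equals the Filippov solution when $v$ has traces. Estimate \eqref{eq:general} passes to the limit, and it shows that a trajectory is also the trajectory from each of its later points. Lemma \ref{l:trace}(iii) passes to the limit by \eqref{eq:Phi}. From now on we use these facts for all bounded measurable data.

\begin{remark}
Without traces, Filippov's inclusion (defined by essential upper and lower limits) need not select a trajectory. Take $I=[1,2]$, $w(v)=1/v$ and $v_0=1+\one_S$, where $S$ and its complement have positive measure in every interval. The solution is stationary, and every curve with $1/2\le\dot z\le1$ satisfies the inclusion.
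\end{remark}

We next show that $\omega$ is the correct modulus for every velocity.

\begin{theorem}\label{thm:optimal}
Let $0\in I$, let $k_0$ be the smallest modulus of a non-zero endpoint of $I$, and let $w=\bar w$ satisfy Assumption \ref{as:w}. For all $\gep,T>0$ there are $I$-valued step functions $v_0,\bar v_0$, with $\|v_0-\bar v_0\|_{*,\R}=\gep$ and $\|v_0-\bar v_0\|_{L^1}=2\gep$, whose trajectories from $(0,0)$ satisfy
\[
\|z-\bar z\|_{L^\infty([0,T])}\ge\frac13\Big(\omega(\gep,T)-\frac{\gep}{k_0}\Big).
\]
\end{theorem}

\begin{proof}
For each non-zero endpoint $k$ of $I$ consider the pair $v_0=k\one_{[0,\gep/|k|]}$, $\bar v_0=k\one_{[-\gep/|k|,0]}$. Let $D$ be the largest value of $\|z-\bar z\|_{L^\infty([0,T])}$ among these one or two pairs. Put $p=\gep/(D+\gep/k_0)\le k_0$.

Suppose $k>0$. By translation, $\zeta=\bar z+\gep/k$ is the trajectory of $v$ from $(\gep/k,0)$, and $\zeta-z\le\gep/p$ on $[0,T]$. Normalise $V(0,0)=0$. Then $0\le V\le\gep$, $V(z(t),t)=0$ and $V(\zeta(t),t)=\gep$.

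Let $0<r<p$. The function $V(x,t)-rx$ is larger at $\zeta(t)$ than at $z(t)$. So its maximum over $x\ge z(t)$ is attained in $(z(t),\zeta(t)]$. This maximum is Lipschitz in $t$, and by \eqref{eq:back} its derivative is at most $-f(r)$. Its initial value is $\gep-r\gep/k$. Hence
\[
\gep-r\zeta(T)\le\gep-r\gep/k-Tf(r),\qquad\text{that is,}\qquad\bar z(T)\ge Tw(r).
\]
Likewise, the minimum over $x\le\zeta(t)$ is attained in $[z(t),\zeta(t))$, starts at $0$ and has derivative at least $-f(r)$. This gives $z(T)\le Tw(r)$. As $r$ was arbitrary, $D\ge T\osc_{[0,p]}w$.

This inequality is trivial if the right endpoint of $I$ is $0$. A change of sign gives $D\ge T\osc_{[-p,0]}w$. Therefore $\omega(\gep,T)\le\gep/p+2D=3D+\gep/k_0$.
\end{proof}

\begin{remark}
For every $p>0$ we have $\omega(\gep,T)\ge\min\{\gep/p,\,T\osc_{[-p,p]}w\}$. The two theorems thus give a criterion. For $t_0=0$, the map $v_0\mapsto z$ is Lipschitz on $L^\infty(\R;I)$ for the $L^1$ distance if and only if $0\notin I$ or $w$ is constant near $0$. If $I=[0,1]$ and $w(v)=1-v^\gamma$ with $\gamma>0$, the optimal H\"older exponent is $\gamma/(1+\gamma)$.
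\end{remark}

\subsection{Velocities unrelated to the flux}\label{sec:free}
In this subsection only, we drop Assumption \ref{as:w} and require convexity instead. The concave case follows by reflection. Here and below, $q/(q+1)=1$ when $q=\infty$.

\begin{theorem}\label{thm:free}
Let $f,\bar f\in C^2(I)$ with $0<f'',\bar f''\le C_f$, and suppose that
\[
0\le w(b)-w(a)\le\kappa\,(f'(b)-f'(a))\qquad\text{for }a<b\text{ in }I.
\]
Let $v,\bar v$ be $I$-valued entropy solutions for $f,\bar f$. Let $z,\bar z$ be Filippov solutions for the fields $w(v),w(\bar v)$ from a common point at time $t_0>0$. Then for $1\le q\le\infty$,
\[
\|z-\bar z\|_{L^\infty([t_0,T])}\le2\Big(\frac T{t_0}\Big)^{\kappa}\Big[\big(C_fT\|v_0-\bar v_0\|_{L^q}\big)^{\frac q{q+1}}+T\|f'-\bar f'\|_{L^\infty(I)}\Big].
\]
The exponent $q/(q+1)$ is optimal.
\end{theorem}

\begin{proof}
Write $\gep=\|v_0-\bar v_0\|_{L^q}$, $\eta=\|f'-\bar f'\|_{L^\infty(I)}$, $D=(C_fT\gep)^{q/(q+1)}$ and $D_1=D+T\eta$. Extend $f',\bar f'$ outside $I$ with slope $C_f$, and let $g,\bar g$ be their inverses. Then $g'\ge1/C_f$ and $g(\xi-\eta)\le\bar g(\xi)\le g(\xi+\eta)$.

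By the Lax--Oleinik formula \cite[Chapter XI]{Daf16}, $v$ has traces for $t>0$. Moreover, each of the points $y=x-tf'(v(x\pm,t))$ minimises a primitive of the function $s\mapsto v_0(s)-g((x-s)/t)$. Define $\bar y$ in the same way from $\bar v$ at $(\bar x,t)$.

Suppose that $t\le T$ and $d:=\bar x-x>D_1$. We claim that $\ell:=y-\bar y\le D$. If $\ell>0$, the two minimality properties and H\"older's inequality give
\[
\frac{\ell D}{C_fT}<\int_{\bar y}^y\Big[\bar g\Big(\frac{\bar x-s}t\Big)-g\Big(\frac{x-s}t\Big)\Big]\ud s\le\int_{\bar y}^y(\bar v_0-v_0)\,\ud s\le\gep\,\ell^{1-1/q}.
\]
Thus $D\ell^{1/q}<D^{1+1/q}$, which excludes $\ell>D$. For any choice of traces it follows that
\[
f'(\bar v(\bar x\pm,t))-f'(v(x\pm,t))\le\eta+\frac{d+\ell}t\le\frac{d+D_1}t .
\]
So $d(t)=\bar z(t)-z(t)$ satisfies $\dot d\le\kappa(d+D_1)/t$ almost everywhere on $\{d>D_1\}$. Gronwall's lemma gives $d\le2D_1(T/t_0)^\kappa$. The bound for $z-\bar z$ is proved in the same way.

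For optimality take $I=[0,1]$, $f=\bar f=v^2/2$, $w=v$, $x_0=0$, $v_0=0$ and $\bar v_0=h\one_{[-h,h]}$. Then $z=0$. By scaling, $\bar z=h\zeta$, where $\zeta$ is the trajectory for $h=1$. We have $\zeta(T)>0$ for $T>t_0$, since that solution is positive near $(0,t_0)$. On the other hand $\gep=2^{1/q}h^{1+1/q}$.
\end{proof}

\section{Sharp stability of vehicle trajectories in traffic flow}\label{sec:traffic}

We turn to \eqref{lwr}. Now $I=[0,1]$, densities are arbitrary measurable functions with values in $I$, and $V$ is a potential of $\rho$. By Lemma \ref{l:trace}(iii),
\begin{equation}\label{eq:level}
V(z(t),t)=V(x_0,t_0).
\end{equation}
If $\rho_0$ has a positive lower bound, then $V(\cdot,t)$ is strictly increasing and \eqref{eq:level} determines $z$. This settles the setting of \cite{DD23} at once.

\begin{theorem}\label{thm:positive}
Let $w,\bar w$ satisfy Assumption \ref{as:w}, and let $\rho_0\ge m>0$. Let $z,\bar z$ start from a common point $(x_0,t_0)$ with $t_0\ge0$. Then, with $K$ as in Theorem \ref{thm:general},
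\[
\|z-\bar z\|_{L^\infty([t_0,T])}\le\frac1m\Big(\|\rho_0-\bar\rho_0\|_{*,K}+(T+t_0)\|f-\bar f\|_{L^\infty([0,1])}\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:level} for both vehicles,
\begin{equation}\label{eq:identity}
V(\bar z(t),t)-V(z(t),t)=\Phi(\bar z(t),t)-\Phi(x_0,t_0).
\end{equation}
The left side has modulus at least $m|\bar z(t)-z(t)|$. The right side is bounded by \eqref{eq:Phi}.
\end{proof}

The factor $1/m$ is attained. Let $m<1$, $w=\bar w=1-\rho$, $\rho_0=m$ and $\bar\rho_0=m+h\one_{[a,a+h]}$. Up to time $T$, the perturbation stays within $O(h)$ of the line $x=a+(1-2m)t$. Choose $a$ so that $z$ crosses this line during $(t_0,T)$. For small $h$, \eqref{eq:identity} then gives $z(T)-\bar z(T)=h^2/m$.

For estimates which are uniform in $m$ we use the monotonicity of the velocity.

\begin{assumption}\label{as:traffic}
The velocity $w:[0,1]\to\R$ is non-increasing and has Lipschitz constant $L>0$.
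\end{assumption}

The next lemma expresses the familiar principle that drivers do not react to what is behind them.

\begin{lemma}\label{l:behind}
Let $w$ satisfy Assumption \ref{as:traffic}. Consider two bounded entropy solutions with positive lower bounds, possibly exceeding $1$, which agree on $(x_0,\infty)$ at time $t_0$. Then they have the same trajectory $z$ from $(x_0,t_0)$, and they agree on $(z(t),\infty)$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $V$ be the potential of either solution with $V(x_0,t_0)=0$. Since $f(0)=0$, the function $\max\{V,0\}$ is a subsolution of \eqref{hj}.

Let $\chi_j(s)=\frac12\big(s+\sqrt{s^2+1/j}\big)$. An element of the subdifferential of $\chi_j(V)$ has the form $\alpha(r,\tau)$, where $\alpha=\chi_j'(V)\in(0,1)$ and $(r,\tau)$ is in the subdifferential of $V$. Since $r\ge0$ and $w$ is non-increasing,
\[
\alpha\tau+f(\alpha r)=\alpha\big(\tau+rw(\alpha r)\big)\ge\alpha\big(\tau+f(r)\big)\ge0 .
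\]
So $\chi_j(V)$ is a supersolution, and so is its uniform limit $\max\{V,0\}$. By \eqref{eq:comp}, the function $\max\{V,0\}$ is the same for the two solutions when $t\ge t_0$. It is positive exactly for $x>z(t)$, and the lemma follows.
\end{proof}

Replacing $x$ by $x-w(0)t$ subtracts $w(0)$ from the velocity. We may therefore normalise $w(0)=0$ in the proofs. Then $w\le0$, and $f$ has Lipschitz constant $2L$ on $\R$. For $r,\beta\ge0$ we also have
\begin{equation}\label{eq:incr}
f(r+\beta)-f(r)=\beta w(r+\beta)+r\big(w(r+\beta)-w(r)\big)\ge-2L\beta r-L\beta^2 .
\end{equation}

\subsection{Dependence on the initial density}
For $1\le q\le\infty$ put
\[
c_q=4\,q^{-1/q}\Big(\frac{q-1}{2q}\Big)^{1-1/q},\qquad c_1=4,\qquad c_\infty=2 .
\]

\begin{theorem}\label{thm:main}
Let $w=\bar w$ satisfy Assumption \ref{as:traffic}, and let $\rho_0,\bar\rho_0\in L^\infty(\R;[0,1])$. Let $z,\bar z$ be the trajectories from $(x_0,0)$, and put $P(s)=\int_{x_0}^{x_0+s}(\bar\rho_0-\rho_0)\,\ud x$. Then for every $T>0$,
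\begin{equation}\label{eq:master}
|z(T)-\bar z(T)|\le\max_{0\le s\le2LT}\Big(\sqrt{s^2+4LT|P(s)|}-s\Big).
\end{equation}
Consequently, for $1\le q\le\infty$,
\begin{equation}\label{eq:Lq}
\|z-\bar z\|_{L^\infty([0,T])}\le\Big(c_qLT\,\|\rho_0-\bar\rho_0\|_{L^q([x_0,x_0+2LT])}\Big)^{\frac q{q+1}} .
\end{equation}
For $w=1-\rho$ and each $q$, neither the exponent nor the constant in \eqref{eq:Lq} can be improved, even for arbitrarily small perturbations.
\end{theorem}

The idea is to add a uniform density $\beta$ to $\rho$ and to let the result drift backwards at speed $2L\beta$. This produces a supersolution, whatever the structure of the shocks.

\begin{proof}
\noindent{\sc Step 1} (Reductions). Replacing both data by $h+(1-h)\rho_0$ and $h+(1-h)\bar\rho_0$ does not increase $|P|$. The trajectories converge as $h\to0$, by \eqref{eq:general}. So we may assume that the data have a positive lower bound. We also normalise $x_0=0$, $w(0)=0$ and $V(0,0)=\bar V(0,0)=0$. In particular $z(T)\le0$.

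Let $d$ be the right side of \eqref{eq:master}, and put $\beta=d/(2LT)$. Then $4LT|P(s)|\le d^2+2ds$ on $[0,2LT]$, which gives
\begin{equation}\label{eq:initial}
\bar V(x,0)\le V(x,0)+\beta x+L\beta^2T
\end{equation}
for $0\le x\le2LT$. By Lemma \ref{l:behind} we may redefine $\rho_0=1$ and $\bar\rho_0=1+\beta$ on $x<0$ without changing the trajectories. Then \eqref{eq:initial} holds for all $x\le2LT$.
\smallskip

\noindent{\sc Step 2} (A supersolution). Let
\[
B(x,t)=V(x+2L\beta t,t)+\beta(x+2L\beta t)+L\beta^2(T-t).
\]
Each element of the subdifferential of $B$ has the form $(r+\beta,\ \tau+2L\beta r+L\beta^2)$, with $(r,\tau)$ in the subdifferential of $V$. Here $r\ge0$ and $\tau+f(r)\ge0$. By \eqref{eq:incr}, $B$ is a supersolution of \eqref{hj}.

Inequality \eqref{eq:initial} says that $\bar V\le B$ at $t=0$ for $x\le2LT$. By \eqref{eq:comp} with $\Lambda=2L$, we get $\bar V(x,T)\le B(x,T)$ for $x\le0$. Taking $x=z(T)-d$,
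\[
\bar V(z(T)-d,T)\le V(z(T),T)+\beta z(T)\le0=\bar V(\bar z(T),T).
\]
Since $\bar V(\cdot,T)$ is strictly increasing, $z(T)-d\le\bar z(T)$. Exchanging the two original densities proves \eqref{eq:master}.
\smallskip

\noindent{\sc Step 3} (The $L^q$ estimates). Let $\gep$ be the $L^q$ norm in \eqref{eq:Lq}. Put $\theta=1-1/q$ and $d=(c_qLT\gep)^{q/(q+1)}$. The weighted arithmetic--geometric mean inequality and H\"older's inequality give, for $0\le s\le2LT$,
\begin{equation}\label{eq:amgm}
d^2+2ds\ge(qd^2)^{1/q}\Big(\frac{2ds}\theta\Big)^\theta=4LT\gep s^\theta\ge4LT|P(s)| .
\end{equation}
For $q=1$ and $q=\infty$ the second expression is read as $d^2$ and $2ds$ respectively. So the right side of \eqref{eq:master} is at most $d$. Since $d$ increases with $T$, \eqref{eq:Lq} follows.
\smallskip

\noindent{\sc Step 4} (Optimality). Let $w=1-\rho$, so that $L=1$. After normalisation $f(\rho)=-\rho^2$ on $[0,1]$, and the Hopf--Lax formula reads
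\[
V(x,T)=\max_y\Big\{V(y,0)-\frac{(x-y)^2}{4T}\Big\}.
\]
Solving $V(x,T)=0$ gives
\[
z(T)=\min_{y\ge0}\Big\{y-2\sqrt{TV(y,0)}\Big\},
\]
first for data with a positive lower bound and then, by continuity, for all data. Take
\[
\rho_0(x)=\frac x{2T}\one_{[0,s]}(x),\qquad\bar\rho_0=\rho_0+h\one_{[0,s]},\qquad \frac s{2T}+h\le1 .
\]
Then $\gep=hs^{1/q}$ and $z(T)=0$. The choice $y=s$ gives
\[
z(T)-\bar z(T)\ge\sqrt{s^2+4Ths}-s .
\]
For $1<q<\infty$ take any small $d>0$, put $s=(q-1)d/2$, and define $h$ by $4Ths=d^2+2ds$. Then $d=(c_qT\gep)^{q/(q+1)}$, because the mean inequality in \eqref{eq:amgm} is an equality. Also $z(T)-\bar z(T)\ge d$. So equality holds in \eqref{eq:Lq}.

For $q=1$ take $h=1/2$ and let $s\to0$. For $q=\infty$ take $s=T$ and let $h\to0$. In both cases the ratio of the two sides of \eqref{eq:Lq} tends to $1$.
\end{proof}

\begin{remark}\label{r:monotone}
For $q=1$, neither monotonicity nor $t_0=0$ is needed. If $w=\bar w$ has Lipschitz constant $L$ on $[0,1]$, then $\omega(\gep,t)\le2\sqrt{Lt\gep}$, and \eqref{eq:general} gives
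\[
\|z-\bar z\|_{L^\infty([t_0,T])}\le2\big(L(T-t_0)\|\rho_0-\bar\rho_0\|_{*,K}\big)^{1/2}.
\]
Without monotonicity, however, the exponent $1/2$ cannot be improved for any $q$. For convenience take $I=[0,2]$, with $f(r)=-r^2$ on $[0,1]$ and $f(r)=3r-4$ on $[1,2]$. Let the density equal $1$, $2$ and $h$ on $(-\infty,-2)$, $(-2,0)$ and $(0,\infty)$, with $h>0$ small. The two jumps travel with speeds $3$ and $(2+h^2)/(2-h)$. They meet at $(x_1,t_1)=(1,1)+O(h)$ and produce a centred rarefaction. With $V(0,0)=0$, in this rarefaction
\[
V(x,t)=hx_1+h^2t_1-\frac{(x-x_1)^2}{4(t-t_1)} .
\]
The trajectory from $(0,0)$ therefore satisfies $z(2)=1-2\sqrt h+O(h)$. For $h=0$ we get $z(2)=1$ by continuity.
\end{remark}

\subsection{Dependence on the flux function}
The next estimate is a counterpart for single vehicles of the $W_\infty$ estimate in \cite{Sol18}. It needs no convexity, monotonicity or lower bound.

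\begin{theorem}\label{thm:flux}
Let $w,\bar w$ satisfy Assumption \ref{as:w} on $[0,1]$, and let $\rho_0=\bar\rho_0\in L^\infty(\R;[0,1])$. The trajectories from $(x_0,0)$ satisfy
\[
t\min_{[0,1]}(\bar w-w)\le\bar z(t)-z(t)\le t\max_{[0,1]}(\bar w-w).
\]
In particular $|z(t)-\bar z(t)|\le t\|w-\bar w\|_{L^\infty}$, with equality if $\bar w-w$ is constant.
\end{theorem}

\begin{proof}
By \eqref{eq:general} we may assume that $\rho_0$ has a positive lower bound. Normalise $V(x_0,0)=\bar V(x_0,0)=0$, and let $\delta=\max(\bar w-w)$. Since $f(r)+\delta r\ge\bar f(r)$ on $[0,1]$, the function $\bar V(x+\delta t,t)$ is a supersolution of \eqref{hj}. It has the same initial values as $V$. Hence $\bar V(z(t)+\delta t,t)\ge V(z(t),t)=0$, which means $\bar z(t)\le z(t)+\delta t$. The other inequality follows by symmetry.
\end{proof}

Changing first the density and then the velocity, we obtain \eqref{eq:intro1}.

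\begin{remark}
This gives a rate for front tracking. Let $f^N$ be the piecewise linear interpolant of $f$ at the points $j2^{-N}$, and let $w^N(r)=f^N(r)/r$. On each cell, $w^N$ lies between the values of $w$ at the endpoints. So $\|w-w^N\|_{L^\infty}\le L2^{-N}$ under Assumption \ref{as:traffic}. If also $\|\rho_0-\rho_0^N\|_{L^\infty}\le2^{-N}$, then \eqref{eq:intro1} yields $|z(t)-z^N(t)|\le3Lt\,2^{-N}$.
\end{remark}

\subsection{Vehicles starting at a later time}
Theorem \ref{thm:positive} and the estimate in Remark \ref{r:monotone} hold for every $t_0$. The whole scale of exponents extends to $t_0>0$ under a condition at vacuum, which is satisfied whenever $w'(0)<0$.

\begin{theorem}\label{thm:later}
Let $w$ satisfy Assumption \ref{as:traffic}, and suppose that for some $\lambda>0$,
\begin{equation}\label{eq:nondeg}
w(0)-w(r)\ge\lambda r,\qquad0\le r\le1 .
\end{equation}
Let $\bar w$ satisfy Assumption \ref{as:w}, and let $\rho_0,\bar\rho_0\in L^\infty(\R;[0,1])$. Then for $0\le t_0\le t$ and $1\le q\le\infty$, the trajectories from $(x_0,t_0)$ satisfy
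\[
|z(t)-\bar z(t)|\le\big(1+2(L/\lambda)^{3/2}\big)R(t),
\]
where $R(t)=\big(c_qLt\|\rho_0-\bar\rho_0\|_{L^q(\R)}\big)^{q/(q+1)}+t\|w-\bar w\|_{L^\infty}$.
\end{theorem}

\begin{proof}
We may assume $t_0>0$. The flow of $\bar\rho$ from time $0$ to time $t_0$ is continuous and at bounded distance from the identity, so it is onto. Hence $\bar z$ extends backwards to a trajectory from some point $(\xi,0)$. Let $\zeta$ be the trajectory of $\rho$ from $(\xi,0)$. By \eqref{eq:intro1},
\[
|\zeta(t)-\bar z(t)|\le R(t),\qquad|\zeta(t_0)-x_0|\le R(t_0)\le\sqrt{t_0/t}\,R(t).
\]
Lemma \ref{l:flow} below gives $|\zeta(t)-z(t)|\le2(L/\lambda)^{3/2}R(t)$.
\end{proof}

The lemma replaces Oleinik's one-sided estimate, which is not available without concavity. As in Kim's geometric version of that estimate \cite{Kim13}, we control the intersections of the solution with a special one.

\begin{lemma}\label{l:flow}
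Let $w$ satisfy Assumption \ref{as:traffic} and \eqref{eq:nondeg}, and let $0<t_0\le t$. Let $\Xi(x)$ be the position at time $t$ of the trajectory from $(x,t_0)$. Then $\Xi$ has Lipschitz constant at most $2(L/\lambda)^{3/2}\sqrt{t/t_0}$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\rho_0$ is in $BV_\loc$ and has a positive lower bound. Then $V(\Xi(x),t)=V(x,t_0)$ shows that $\Xi$ is increasing and Lipschitz, with right derivative $\rho(x+,t_0)/\rho(\Xi(x)+,t)$. Fix $x_1$ and $0<k<\rho(x_1+,t_0)$, and let $z$ be the trajectory from $(x_1,t_0)$. It suffices to prove
\begin{equation}\label{eq:harnack}
\rho(z(t)+,t)\ge\tfrac12(\lambda/L)^{3/2}k\sqrt{t_0/t}.
\end{equation}
Normalise $w(0)=0$ and translate so that $x_1=-\lambda kt_0$. Note that $\lambda\le L$ and that $-Lr^2\le f(r)\le-\lambda r^2$ on $[0,1]$.
\smallskip

\noindent{\sc Step 1} (The dissolving queue). The Riemann problem with datum $\one_{x<0}$ has a solution $\varphi(x/t)$ with $\varphi$ non-increasing. Its potential is
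\[
U(x,t)=\min_{0\le r\le1}\{rx-tf(r)\},
\]
and the values $\varphi(\xi\pm)$ minimise $r\xi-f(r)$ on $[0,1]$. This is the concave envelope construction of \cite[Chapter 2]{HR15}.

Let $\xi<0$ and let $r$ be a minimiser. Comparison with $0$ gives $r\le|\xi|/\lambda$. If $r<1$, comparison with $r+\beta$ for small $\beta$, together with \eqref{eq:incr}, gives $|\xi|\le2Lr$. Thus
\begin{equation}\label{eq:fan}
\min\Big\{1,\frac{|\xi|}{2L}\Big\}\le\varphi(\xi\pm)\le\frac{|\xi|}\lambda,\qquad\xi<0 .
\end{equation}
The bounds on $f$ also give
\begin{equation}\label{eq:U}
-U(x,t)\le\frac{x^2}{4\lambda t}\ \text{ for all }x,\qquad-U(x,t)\ge\frac{x^2}{4Lt}\ \text{ for }-2Lt\le x\le0 .
\end{equation}

\noindent{\sc Step 2} (Comparison at time $t_0$). Let $W=V-U$. The function $W(\cdot,0)$ is non-increasing on $x<0$ and non-decreasing on $x>0$, so it is quasiconvex. We claim that $W(\cdot,t_0)$ is quasiconvex too. Otherwise there are $y_1<y_2<y_3$ and $\eta>0$ with
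\begin{equation}\label{eq:three}
W(y_2,t_0)\ge\max\{W(y_1,t_0),W(y_3,t_0)\}+\eta .
\end{equation}
Since $W$ is $1$-Lipschitz in $x$, these points are at least $\eta$ apart. Choose $h<\eta/(4L)$ with $t_0/h$ an integer. By \eqref{eq:comp} for $W$ and $-W$, we can move each point by at most $2Lh$ so that \eqref{eq:three} holds at time $t_0-h$. The order of the points is preserved. Repeating this, we reach a contradiction at time $0$.

By \eqref{eq:fan}, $W(\cdot,t_0)$ has right derivative at least $\rho(x_1+,t_0)-k>0$ at $x_1$. Being quasiconvex, it is non-decreasing on $[x_1,\infty)$. Hence $\rho(x,t_0)\ge\varphi(x/t_0)$ for almost every $x>x_1$.
\smallskip

\noindent{\sc Step 3} (Propagation). By Lemma \ref{l:behind} we may replace $\rho(\cdot,t_0)$ by $1$ on $x<x_1$. Since order is preserved, $\rho(x,s)\ge\varphi(x/s)$ for all $s\ge t_0$ and almost every $x>z(s)$. So the right traces along $z$ satisfy $\rho^+\ge\varphi^+$.

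By Lemma \ref{l:trace}(i),(iii) we have $\dot z=w(\rho^+)$ almost everywhere. Part (i), applied to $U$, then gives
\[
\frac{\ud}{\ud s}U(z(s),s)=\varphi^+\big(w(\rho^+)-w(\varphi^+)\big)\le0 .
\]
Together with \eqref{eq:U}, this yields
\[
\frac{z(t)^2}{4\lambda t}\ge-U(z(t),t)\ge-U(x_1,t_0)\ge\frac{\lambda^2k^2t_0}{4L}.
\]
Since $z(t)\le x_1<0$, the lower bound in \eqref{eq:fan} gives \eqref{eq:harnack}.
\end{proof}

\begin{remark}
We do not claim that the factor in Theorem \ref{thm:later} is optimal, but it cannot depend on $L$ alone. Let $0<h<1$ and $w(r)=\min\{h,h^2/r\}$, so that $L=1$. The density equal to $1$ on $x<0$ and to $h$ on $x>0$ is stationary. Take the same density, $\bar w=w+\delta$ and $x_0=0$. For $t>t_0$ and small $\delta>0$, a direct computation gives $z(t)-\bar z(t)=\delta(t_0/h-t)$.
\end{remark}

\section{Bayesian inverse problems for the density and the velocity}\label{sec:bayes}

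Let $X$ be the set of pairs $u=(\rho_0,w)$, where $\rho_0\in L^\infty(\R;[0,1])$ and $w$ satisfies Assumption \ref{as:traffic}. We give $X$ the topology of $L^1_\loc\times C([0,1])$. Write $m_u$ for the essential infimum of $\rho_0$ and $L_u$ for the least Lipschitz constant of $w$. Fix a starting point $(x_0,t_0)$ and times $t_1,\dots,t_J\in[t_0,T]$. The data are
\[
y=G(u)+\xi,\qquad G(u)=(z(t_1),\dots,z(t_J)),\qquad\xi\sim\mathcal N(0,\gamma^2\,\mathrm{Id}).
\]
By \eqref{eq:general}, $G$ is continuous on $X$. For any Borel prior $\mu_0$ on $X$, the posterior $\mu$ is therefore well defined by
\[
\frac{\ud\mu}{\ud\mu_0}(u)=\frac1Z\exp\Big(-\frac{|y-G(u)|^2}{2\gamma^2}\Big),
\]
where $Z\in(0,1]$ is the normalising constant. The prior may fix either component of $u$. Given measurable approximations $u\mapsto u^N=(\rho_0^N,w^N)\in X$, define $\mu^N$ in the same way from $G^N(u)=G(u^N)$. The Hellinger distance is
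\[
d_{\rm Hell}(\mu,\mu^N)=\frac1{\sqrt2}\bigg\|\sqrt{\frac{\ud\mu}{\ud\mu_0}}-\sqrt{\frac{\ud\mu^N}{\ud\mu_0}}\bigg\|_{L^2(\mu_0)} .
\]

\begin{theorem}\label{thm:bayes}
Let $1\le q\le\infty$, and suppose that $\mu_0$-almost surely
\[
\|\rho_0-\rho_0^N\|_{L^q(\R)}+\|w-w^N\|_{L^\infty}\le\psi(N)\le1 .
\]
The following hold with constants $C$ independent of $N$.
\begin{itemize}
\item[(i)] If $q=1$ and $\int m_u^{-2}\,\ud\mu_0<\infty$, then $d_{\rm Hell}(\mu,\mu^N)\le C\psi(N)$.
\item[(ii)] Let $\int L_u^2\,\ud\mu_0<\infty$. Suppose that $t_0=0$, or that $q=1$, or that \eqref{eq:nondeg} holds almost surely with $L_u/\lambda$ uniformly bounded. Then $d_{\rm Hell}(\mu,\mu^N)\le C\psi(N)^{q/(q+1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
The reduction to the forward map is standard \cite{Stu10}. Put $a=\exp(-|y-G|^2/(4\gamma^2))$, and define $a_N$ likewise. The function $s\mapsto e^{-s^2/(4\gamma^2)}$ has Lipschitz constant less than $1/(\sqrt2\gamma)$. With all norms in $L^2(\mu_0)$,
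\[
d_{\rm Hell}(\mu,\mu^N)=\frac1{\sqrt2}\Big\|\frac a{\|a\|}-\frac{a_N}{\|a_N\|}\Big\|\le\frac{\sqrt2\,\|a-a_N\|}{\|a\|}\le\frac{\|G-G^N\|}{\gamma\sqrt Z}.
\]
In case (i), Theorem \ref{thm:positive} gives $|G-G^N|\le C\psi(N)/m_u$. In case (ii) we have
\[
|G-G^N|\le C(1+L_u)\psi(N)^{q/(q+1)} .
\]
This follows from \eqref{eq:intro1} if $t_0=0$. It follows from \eqref{eq:general} and $\omega(\gep,t)\le2\sqrt{L_ut\gep}$ if $q=1$, and from Theorem \ref{thm:later} in the remaining case.
\end{proof}

Part (i) replaces the rate $\sqrt{\psi(N)}$ of \cite[Theorems 4.8 and 4.11]{DD23} by $\psi(N)$, and it needs no moment of the total variation. When $w$ is known and $w'(0)<0$, part (ii) applies to every prior on the density, and gives the rate $\psi(N)$ for uniform approximations.

\end{document}
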